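\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\SF}{{\mathrm{SF}}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{Strong factorization of birational maps along subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, we prove that a birational map of smooth projective fourfolds becomes an isomorphism in a Zariski neighborhood of any finitely many prescribed divisors after blowing up smooth centers on both sides. In any dimension $n$, the same holds along subvarieties of dimension at most $\max(3,n/4)$ at whose generic points the map is an isomorphism. The main step, valid in all dimensions, is that a birational map which identifies two smooth subvarieties, and is an isomorphism at their generic points, can be made to identify their neighborhoods.
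\end{abstract}
\maketitle

\section{Introduction}
Varieties are integral and defined over an algebraically closed field $k$. Except in Remark~\ref{charp}, the characteristic of $k$ is zero.

\subsection{Motivation}
Desingularization produces many smooth models of a function field, and one would like to compare them by the same operations that built them. Hironaka's strong factorization conjecture \cite{Hi} predicts that this is possible:
\begin{itemize}
\item[$(\SF_n)$] Every birational map $X_1\dashrightarrow X_2$ of smooth projective $n$-folds becomes an isomorphism after sequences of blow ups of $X_1$ and $X_2$ with smooth centers.
\end{itemize}
The relative desingularization of Abramovich, Temkin and W{\l}odarczyk \cite{ATW} allows arbitrary blow ups of the base. Their introduction points to strong factorization as a reason to study the harder problem in which all centers must be smooth.

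There have been two kinds of progress in arbitrary dimension. The first relaxes the shape of the factorization. The weak factorization theorem \cite{AKMW,Wl} lets blow ups and blow downs alternate, and Adiprasito and Pak \cite{AP} obtain strong factorization of toric maps using weighted blow ups. The second keeps the shape and localizes the problem: by Cutkosky \cite{Cu1} and Karu \cite{Ka}, the two models can be made isomorphic at the generic point of the center of any one valuation.

The conjecture itself is classical for $n\le 2$. Very recently Tschinkel and Zhang \cite{TZ} proved $\SF_3$, by solving the toric case and applying Cutkosky's toroidalization \cite{Cu2}. For $n\ge4$ it is open.

This paper treats a problem lying between the local theorem and the conjecture: can the two models be made isomorphic along a \emph{complete} subvariety? For fourfolds we show that they always can. This falls short of $\SF_4$, which we do not prove; Remark~\ref{limits} explains what is missing.

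\subsection{Statement of main results}

\subsubsection{Factorization along a subset}
A \emph{smooth sequence} is a composition of blow ups of smooth varieties along smooth nowhere dense centers. Let $\phi\colon X_1\dashrightarrow X_2$ be a birational map of smooth projective $n$-folds, and identify both function fields with one field $K$. The \emph{agreement locus} $U$ consists of the points of $X_1$ whose local ring is also a local ring of $X_2$. It is the largest open set on which $\phi$ is an open immersion, and we view it as open in both varieties.

A closed subset $S_1\subsetneq X_1$ is \emph{visible} if its generic points lie in $U$. We then write $S_2$ for the closure of $S_1\cap U$ in $X_2$. We say that $\phi$ \emph{factors strongly along} $S_1$ if there are smooth sequences $X'_i\to X_i$, isomorphisms over the generic points of $S_i$, such that $X_1'\dashrightarrow X_2'$ is an isomorphism between Zariski neighborhoods of the strict transforms of $S_1$ and $S_2$.

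\begin{theorem}[Factorization along subvarieties]\label{main}
Let $S_1$ be a visible closed subset of dimension $d$. Then $\phi$ factors strongly along $S_1$ in each of the following cases:

(i) $\SF_e$ holds for the dimension $e$ of every irreducible component of $S_1$;

(ii) $4d\le n$.

\noindent In particular, this is so whenever $d\le\max(3,n/4)$.
\end{theorem}

\subsubsection{Fourfolds}
In dimension four the theorem covers every visible subset. It also applies to exceptional divisors, and to divisors that appear only on higher models.

\begin{theorem}\label{four}
Let $n=4$ and let $\nu_1,\dots,\nu_r$ be divisorial valuations of $K$. There are smooth sequences $X_i'\to X_i$ such that each $\nu_j$ is a divisor on both $X_i'$, and $X'_1\dashrightarrow X'_2$ is an isomorphism in a neighborhood of these divisors. The same holds in any dimension $n$ for which $\SF_{n-1}$ is true.
\end{theorem}

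\subsubsection{Valuations}
The local factorization theorem extends from the generic point of a center to the whole center.

\begin{theorem}\label{val}
Let $\nu$ be a nontrivial valuation of $K/k$ whose residue field has transcendence degree at most $\max(3,n/4)$. There are smooth sequences $X'_i\to X_i$ such that the closure of the center of $\nu$ lies in the agreement locus of $X'_1$ and $X'_2$.
\end{theorem}

Thus one pair of sequences works for all valuations composed with $\nu$. The hypothesis holds for every nontrivial valuation if $n=4$, and for every nontrivial valuation that is not divisorial if $n=5$.

\subsubsection{Extension to a neighborhood}
These results rest on a statement with no restriction on dimensions. A \emph{common submanifold} of $X_1$ and $X_2$ is a smooth irreducible visible $S=S_1$ such that the induced birational map $S_1\dashrightarrow S_2$ is an isomorphism.

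\begin{theorem}[Extension]\label{ext}
The map $\phi$ factors strongly along any common submanifold $S$. All centers can be chosen to lie over nowhere dense closed subsets of $S$.
\end{theorem}

\begin{remark}\label{limits}
(i) The blow ups in Theorem~\ref{four} create new divisors, along which the models may still differ. One can apply the theorem to these in turn, but we have no reason for the repetition to stop.

(ii) When $S_1$ is a divisor, the proof of Theorem~\ref{main}(i) only uses centers contained in the strict transforms of the $S_i$. Factorization along divisors with this extra property is equivalent to $\SF_{n-1}$. For the converse, apply it to $T_1\times\PP^1\dashrightarrow T_2\times\PP^1$ and the divisor $T_1\times\{0\}$, and restrict both sequences to the divisors.
\end{remark}

\subsection{Methods}

\subsubsection{Three steps}
We first make the two subvarieties isomorphic. Next we make their normal bundles equal, using elementary transformations \cite{Ma} realized by ambient blow ups. Finally, we blow up a divisor of the subvariety many times on both sides. This leaves the subvariety unchanged and clears the poles of the nonlinear terms of $\phi$.

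\subsubsection{Related arguments}
The last step is the mechanism of N\'eron's smoothening \cite[Chapter~3]{BLR}, with a smooth projective variety in place of the section. In the limit it produces rings of functions that are regular at the generic point of $S$ and have regular restriction to $S$. These are analogs of the semivaluation rings in \cite[Appendix~C]{ATW}. Lifting blow ups from the center of a coarser valuation is familiar from local uniformization, see \cite{NS}. A toric counterpart of the passage from a stratum to its neighborhood is the matching of cofaces in \cite[Section~5]{TZ}. In the case $d=3$, the theorem of Tschinkel and Zhang is an essential input.

\subsection{Results used}\label{inputs}
Besides Bertini's theorem, we use the following.

(H1) For a reduced closed subscheme $S\subsetneq X$ of a smooth variety, there is a smooth sequence after which the strict transform of $S$ is smooth. Its centers are contained in the strict transforms of $S$ and lie over the singular locus of $S$; see \cite{Hi,BM}.

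(H2) Finitely many nonzero ideals on a smooth variety can be made invertible by a smooth sequence, with supports in one simple normal crossings divisor; see \cite{Hi,BM}. In particular, any rational map from a smooth variety to a projective variety becomes a morphism after a smooth sequence.

(TZ) The statement $\SF_3$ holds; see \cite[Theorem~3]{TZ}.

(CK) Let $R_1,R_2$ be regular local rings essentially of finite type over $k$, with fraction field $K$, dominated by a valuation $\nu$. Some local ring is obtained from each $R_i$ by a sequence of monoidal transforms along $\nu$; see \cite{Ka}, which builds on \cite{Cu1}. Here a monoidal transform blows up a prime ideal with regular quotient and localizes at the center of $\nu$.

\section{Blow ups and normal lattices}
In this section $S\subsetneq X$ is a smooth subvariety of a smooth variety, of dimension $d$ and codimension $c$, with generic point $\eta$.

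\subsection{Strict transforms}

\begin{lemma}\label{chart}
Let $C\subset X$ be smooth. Assume that at each closed point of $C\cap S$ there are regular parameters $y_1,\dots,y_d,w_1,\dots,w_c$ with
$$S=V(w_1,\dots,w_c),\qquad C=V(y_1,\dots,y_p,w_1,\dots,w_q),\qquad p\ge1.$$
Then the strict transform of $S$ in $\Bl_C X$ is $\Bl_{C\cap S}S$. Locally it is covered by the $y_j$-charts, $j\le p$, and on the $y_j$-chart its ideal is
$$(w_1/y_j,\dots,w_q/y_j,w_{q+1},\dots,w_c).$$
\end{lemma}
\begin{proof}
The strict transform is the blow up of $S$ along the restricted ideal $(y_1,\dots,y_p)$, so these charts cover it. On the $y_j$-chart the displayed functions and $y_j$ are part of a coordinate system. The displayed ideal therefore defines a smooth subscheme with no component in the exceptional divisor. It agrees with $S$ outside that divisor, so it is the strict transform.
\end{proof}

\subsection{Normal lattices}

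\subsubsection{The definition}
The normal bundle $N$ of $S$ is a subsheaf of the constant sheaf with value $(\fm_\eta/\fm_\eta^2)^\vee$. With this embedding we call it the \emph{normal lattice}. A blow up which is an isomorphism over $\eta$ does not change the ambient vector space, so lattices on different models can be compared by inclusion. Lemma~\ref{chart} with $q=c$ gives the following.

\begin{corollary}\label{twist}
Let $C\subset S$ be smooth and nowhere dense, and let $\sigma\colon S'\to S$ be its blow up, with exceptional divisor $E$. The normal lattice of $S'$ in $\Bl_C X$ is $\sigma^*N(-E)$. In particular, blowing up a smooth divisor $D\subset S$ leaves $S$ unchanged and replaces $N$ by $N(-D)$.
\end{corollary}

\subsubsection{Elementary transformations}
We will also need to shrink $N$ in only some of its directions.

\begin{lemma}\label{elem}
Let $D\subset S$ be a smooth irreducible divisor, $N|_D\to Q$ a surjection onto a nonzero vector bundle on $D$, and $N'=\ker(N\to Q)$. There is a smooth sequence of length two, with centers over $D$, which leaves $S$ unchanged and replaces $N$ by $N'(-D)$.
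\end{lemma}
\begin{proof}
Blow up $D$. The exceptional divisor is the bundle of lines $\PP(N_{D/X})$. Let $F$ be the kernel of the surjection $N_{D/X}\to N|_D\to Q$, and blow up the smooth subvariety $C=\PP(F)$.

To compute the result, work locally. Choose generators $w_i$ of the ideal of $S$ so that $w_1,\dots,w_q$ give a basis of $Q^\vee\subset N^\vee|_D$, and write $D=V(y,w_1,\dots,w_c)$. Then $(N')^\vee$ has basis $w_1/y,\dots,w_q/y,w_{q+1},\dots,w_c$. On the $y$-chart of the first blow up,
$$S=V(w_1/y,\dots,w_c/y),\qquad C=V(y,w_1/y,\dots,w_q/y).$$
By Lemma~\ref{chart}, the final ideal of $S$ is generated by $w_i/y^2$ for $i\le q$ and $w_i/y$ for $i>q$. Hence the new conormal lattice is $(N')^\vee(D)$.
\end{proof}

\section{The extension theorem}
Let $S$ be a common submanifold of $X_1$ and $X_2$. Its two normal lattices $N_1,N_2$ lie in the same vector space, and they coincide on $S\cap U$. A \emph{boundary} of $S$ is a reduced divisor $\Delta\subset S$ with smooth components such that $S\smallsetminus\Delta\subset U$.

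\subsection{Matching the normal lattices}

\begin{proposition}\label{match}
There are smooth sequences on $X_1$ and $X_2$, with centers over nowhere dense closed subsets of $S$, after which the strict transform of $S$ is a common submanifold that has a boundary and satisfies $N_1=N_2$.
\end{proposition}
\begin{proof}
Step 1. \emph{Preparation.} Since $S$ is projective, there is an effective divisor $G$ on $S$ whose support contains $S\smallsetminus U$ and such that $N_2(-G)\subset N_1$. Apply (H2) on $S$ to $\cO_S(-G)$ and to the ideals of minors, of all sizes, of this inclusion. Blow up the same centers in $X_1$ and in $X_2$.

By Corollary~\ref{twist} the strict transform is again a common submanifold, and the two lattices are pulled back and twisted by the same divisor. Over $U$ the two sequences coincide. Keep the notation $S$ and $G$ for the strict transform and the pullback. Then the support $\Delta$ of $G$ is a boundary. All further centers will lie over $\Delta$, so it will remain one.

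Now blow up each component of $G$ on $X_2$ alone, as many times as its multiplicity. This replaces $N_2$ by $N_2(-G)$. We obtain an inclusion $\alpha\colon N_2\hookrightarrow N_1$ whose ideals of minors are invertible, and which is an isomorphism outside $\Delta$.

Step 2. \emph{The map $\alpha$ is locally diagonal.} Over a local ring of $S$, the ideal of entries of $\alpha$ is principal, hence generated by one entry $f$. Row and column operations bring the matrix to the form $f\cdot(1\oplus M)$. The ideal of $j\times j$ minors of $M$ equals the ideal of $(j+1)\times(j+1)$ minors of $1\oplus M$, so it is principal. By induction on the rank, $N_1$ locally has a basis $e_1,\dots,e_c$ such that $N_2$ has a basis $f_1e_1,\dots,f_ce_c$.

Step 3. \emph{Reducing the determinant.} Suppose that $\det\alpha$ vanishes on a component $D$ of $\Delta$. Let $Q$ be the quotient of the $\cO_D$-module $(N_1/N_2)|_D$ by its torsion. In the bases of Step 2, with $y$ a local equation of $D$, the module $Q$ is free on those $e_i$ for which $y$ divides $f_i$. So $Q$ is a nonzero vector bundle on $D$.

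The kernel $N_1'$ of $N_1\to Q$ has a basis consisting of $ye_i$ for these indices and $e_i$ for the others. Thus $N_2\subset N_1'$, the inclusion is locally diagonal, and the divisor of its determinant has dropped by $\operatorname{rk}(Q)\cdot D$. Apply Lemma~\ref{elem} on $X_1$ and blow up $D$ once on $X_2$. The new lattices are $N_1'(-D)$ and $N_2(-D)$. After finitely many repetitions the determinant is a unit, and then $N_1=N_2$.
\end{proof}

\subsection{Clearing the poles}

\subsubsection{Rounds}
Fix a boundary $\Delta$ with components $D_1,\dots,D_l$. A \emph{round} consists of blowing up $D_1,\dots,D_l$ in order, each regarded as a divisor on the current strict transform of $S$. Let $X_i^{(m)}$ be the result of $m$ rounds on $X_i$. The strict transform of $S$ in it is still $S$.

\begin{example}
The map $(y,w)\mapsto(y,\,w/(1+y^{-e}w))$, with $e\ge1$, is the identity on $S=V(w)$ and on its normal lattice. It is not regular at the origin. After $m$ rounds along the origin it reads $(y,u)\mapsto(y,\,u/(1+y^{m-e}u))$, where $u=w/y^m$. This is an isomorphism near $S$ once $m\ge e$.
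\end{example}

\subsubsection{Local rings}\label{rings}
Fix a closed point $s\in S$. Put $A=\cO_{X_1,s}$ and let $I=(w_1,\dots,w_c)$ be the ideal of $S$. Choose $\pi_j\in A$ restricting to a local equation of $D_j$ on $S$, and put $\pi=\pi_1\cdots\pi_l$. By Lemma~\ref{chart}, the local ring $A_m$ of $X_1^{(m)}$ at $s$ is a localization of $A[w_1/\pi^m,\dots,w_c/\pi^m]$. The ideal of $S$ in it is $I_m=(w_1/\pi^m,\dots,w_c/\pi^m)$. In particular,
$$IA_m=\pi^mI_m,\qquad A_m/I_m=\cO_{S,s}.$$

\begin{lemma}\label{poles}
Let $f\in\fm_\eta^j$ with $j\ge1$. Assume that the rational function $f$ on $X_1$ is regular at every point of $\Spec(A/I)$ outside $\Delta$. Then there is $e$ such that $f\in\pi^{jm-e}I_m$ for all $m\ge e$.
\end{lemma}
\begin{proof}
Let $J=\{a\in A: af\in A\}$. By assumption $V(I+J)\subset V(\pi)$, so $J$ contains an element $b=\pi^e+u$ with $u\in I$. Since $I$ is generated by part of a regular system of parameters, $A\cap\fm_\eta^j=I^j$. Hence
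$$bf\in I^j\subset\pi^{jm}I_m.$$
For $m\ge e$ we have $u/\pi^e\in I_m$. So $b$ is $\pi^e$ times a unit of $A_m$, and the claim follows.
\end{proof}

\begin{proposition}\label{tube}
Assume that the common submanifold $S$ has a boundary $\Delta$ and that $N_1=N_2$. Then for $m\gg0$ the agreement locus of $X_1^{(m)}$ and $X_2^{(m)}$ contains $S$.
\end{proposition}
\begin{proof}
The intersections of these agreement loci with $S$ form an increasing sequence of open sets, because both sides blow up the same centers. By quasi-compactness it suffices to treat one closed point $s$.

Keep the notation of \S\ref{rings}, and let $B$ and $B_m$ be the corresponding local rings of $X_2$ and $X_2^{(m)}$. Choose $\rho_j\in B$ with the same restriction to $S$ as $\pi_j$, and put $\rho=\rho_1\cdots\rho_l$. Since $N_1=N_2$, Nakayama's lemma gives generators $z_1,\dots,z_c$ of the ideal of $S$ in $B$ with $z_i\equiv w_i$ modulo $\fm_\eta^2$. Finally, write $B$ as a localization of $k[f_1,\dots,f_t]$, and choose $a_h\in A$ with the same restriction to $S$ as $f_h$. Then
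$$f_h-a_h\in\fm_\eta,\qquad \rho-\pi\in\fm_\eta,\qquad z_i-w_i\in\fm_\eta^2 .$$

A point of $\Spec(\cO_{S,s})$ outside $\Delta$ lies in $U$, so its local ring contains both $A$ and $B$. Lemma~\ref{poles} therefore applies to all these differences, and we may use a common $e$. For $m>e$ we obtain
$$f_h\in A_m,\qquad \rho/\pi\in1+I_m,\qquad (z_i-w_i)/\pi^m\in\pi^{m-e}I_m .$$
Consequently $A_m$ contains
$$R=k[f_1,\dots,f_t,\,z_1/\rho^m,\dots,z_c/\rho^m].$$

The local ring $B_m$ is a localization of $R$. An element of $A_m$, or of $B_m$, is a unit exactly when its restriction to $S$ is a unit of $\cO_{S,s}$. Both restrictions are computed by the same map $\cO_\eta\to k(S)$. Hence the elements of $R$ inverted in $B_m$ are units of $A_m$, and $B_m\subset A_m$. By symmetry $A_m=B_m$ for all large $m$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{ext}}
Apply Proposition~\ref{match} and then Proposition~\ref{tube}. \qed

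\section{Proofs of the main theorems}

\subsection{Subvarieties of large codimension}
When the codimension is large, one smooth ambient center can induce a prescribed modification of a subvariety.

\begin{proposition}\label{bertini}
Let $X$ be a smooth projective $n$-fold and $S\subset X$ a smooth closed subscheme, possibly disconnected, of dimension $d$ with $4d\le n$. Let $W\to S$ be a projective morphism with smooth source which is bijective on components and birational on each. Then there is a smooth closed subscheme $C\subset X$, containing no component of $S$, such that the strict transform of $S$ in $\Bl_CX$ is $W$.
\end{proposition}
\begin{proof}
For $d\le1$ take $C=\emptyset$, so assume that $d\ge2$. By \cite[II.7.17]{Ha}, $W$ is the blow up of an ideal $\cI\subset\cO_S$. After removing the divisorial part of $\cI$, we may assume that $Z=V(\cI)$ has dimension at most $d-2$. Let $\cJ\subset\cO_X$ be the preimage of $\cI$, so that $W$ is the strict transform of $S$ in $\Bl_\cJ X$.

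Choose a line bundle $L$ so ample that the sections of $\cJ\otimes L$ generate this sheaf and embed $\Bl_\cJ X$ in a projective space. Let $C$ be the common zero scheme of $r=2d+2$ general sections $g_1,\dots,g_r$.

Outside $Z$, the scheme $C$ is smooth by Bertini's theorem. At a closed point $x\in Z$, the differentials of the sections of $\cJ\otimes L$ span a space of dimension at least $n-d\ge r$, because $\cJ$ contains the ideal of $S$. The $r$-tuples whose differentials at $x$ are dependent thus have codimension at least
$$n-d-r+1=n-3d-1\ge d-1>\dim Z .$$
So a general tuple has independent differentials at all points of $Z$, and $C$ is smooth.

Since $W$ is smooth of dimension $d$, its secant and tangent lines sweep out a set of dimension at most $2d+1$. By general projection, $g_1,\dots,g_r$ define a closed embedding $W\hookrightarrow\PP^{2d+1}$. In particular, $C$ contains no component of $S$. The strict transform of $S$ in $\Bl_CX$ is the closure of the graph of $(g_1:\dots:g_r)$ in $S\times\PP^{2d+1}$. This closure is the isomorphic image of $W$.
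\end{proof}

\subsection{Conclusion}

\subsubsection{Proof of Theorem~\ref{main}}
Apply (H1) to $S_1$ and to $S_2$. We may then assume that both are smooth. Their components are now disjoint, and correspond to each other birationally.

We next make $S_1\dashrightarrow S_2$ an isomorphism. In case (i), choose a strong factorization for each pair of corresponding components, and blow up its centers in the ambient varieties. By Corollary~\ref{twist} the strict transforms become isomorphic. In case (ii), use (H2) to choose a smooth projective $W$ mapping birationally onto both $S_1$ and $S_2$, and apply Proposition~\ref{bertini} on each side.

Every component is now a common submanifold. Apply Theorem~\ref{ext} to the components one at a time. The centers used for one component lie over it, so they do not change the local rings of either model at points of the other components. At the end all components lie in the agreement locus.

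The last assertion follows from (TZ) and the classical cases of dimension at most two. \qed

\subsubsection{Proof of Theorem~\ref{four}}
Choose a normal projective model on which all $\nu_j$ are divisors. By (H2) we may assume that both $X_i$ dominate it. Then the valuation ring of each $\nu_j$ is a local ring of both $X_i$. The union of the corresponding divisors is therefore visible, and Theorem~\ref{main}(i) applies. For $n=4$ its hypothesis is (TZ). \qed

\subsubsection{Proof of Theorem~\ref{val}}
Apply (CK) to the local rings of $X_1$ and $X_2$ at the centers of $\nu$. Each monoidal transform is induced by a smooth sequence. Indeed, the closure of its center is smooth at the center of $\nu$. By (H1) it can be resolved without changing that local ring, and then blown up.

We may thus assume that the center of $\nu$ lies in $U$. Its closure $S_1$ is visible, and its dimension is at most the transcendence degree of the residue field of $\nu$. Apply Theorem~\ref{main}. The resulting sequences are isomorphisms over the generic point of $S_1$, so the strict transform of $S_1$ is still the closure of the center of $\nu$. \qed

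\begin{remark}\label{charp}
The proof of Theorem~\ref{ext} uses principalization only on $S$. Hence Theorem~\ref{main} holds for $d\le2$ in every characteristic and every ambient dimension. In that range, principalization on $S$ and strong factorization are classical, and (H1) is replaced by the resolution of reduced excellent surfaces by blow ups with regular centers \cite{CJS}.
\end{remark}

\begin{thebibliography}{AKMW}

\bibitem[AKMW]{AKMW} D. Abramovich, K. Karu, K. Matsuki and J. W{\l}odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. \textbf{15} (2002), 531--572.

\bibitem[ATW]{ATW} D. Abramovich, M. Temkin and J. W{\l}odarczyk, \emph{Relative desingularization and principalization of ideals}, arXiv preprint, 2020.

\bibitem[AP]{AP} K. Adiprasito and I. Pak, \emph{All triangulations have a common stellar subdivision}, arXiv:2404.05930.

\bibitem[BM]{BM} E. Bierstone and P. Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. \textbf{128} (1997), 207--302.

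\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[CJS]{CJS} V. Cossart, U. Jannsen and S. Saito, \emph{Desingularization: invariants and strategy}, Lecture Notes in Math. \textbf{2270}, Springer, 2020.

\bibitem[Cu1]{Cu1} S. D. Cutkosky, \emph{Local monomialization and factorization of morphisms}, Ast\'erisque \textbf{260} (1999).

\bibitem[Cu2]{Cu2} S. D. Cutkosky, \emph{Toroidalization of dominant morphisms of 3-folds}, Mem. Amer. Math. Soc. \textbf{190} (2007).

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem[Hi]{Hi} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. \textbf{79} (1964), 109--326.

\bibitem[Ka]{Ka} K. Karu, \emph{Local strong factorization of toric birational maps}, J. Algebraic Geom. \textbf{14} (2005), 165--175.

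\bibitem[Ma]{Ma} M. Maruyama, \emph{Elementary transformations in the theory of algebraic vector bundles}, in: Algebraic geometry (La R\'abida, 1981), Lecture Notes in Math. \textbf{961}, Springer, 1982.

\bibitem[NS]{NS} J. Novacoski and M. Spivakovsky, \emph{Reduction of local uniformization to the rank one case}, in: Valuation theory in interaction, Eur. Math. Soc., 2014.

\bibitem[TZ]{TZ} Yu. Tschinkel and Zh. Zhang, \emph{Oda's conjecture in dimension 3}, arXiv:2612.15257.

\bibitem[W{\l}]{Wl} J. W{\l}odarczyk, \emph{Toroidal varieties and the weak factorization theorem}, Invent. Math. \textbf{154} (2003), 223--331.

\end{thebibliography}

\end{document}
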